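\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\gtp}{\text{gtp}}
\newcommand{\gS}{\text{gS}}
\newcommand{\LS}{\text{LS}}
\newcommand{\ba}{\bar{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\title[Superstability without large models]{On deriving superstability without large models in abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

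\begin{abstract}
We prove in ZFC that an abstract elementary class which is categorical in $\lambda$ and $\lambda^+$, and has amalgamation and stability in $\lambda$, is $\lambda$-superstable as soon as it has a model of cardinality $\lambda^{++}$. Earlier derivations of superstability from categoricity needed arbitrarily large models or tameness. We also prove that every good $\lambda$-frame, type-full or not, lives on a $\lambda$-superstable class. Both results come from a theorem that transfers local character from a dense family of types to all types. An example shows that uniqueness of limit models does not imply superstability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the forking calculus for abstract elementary classes (AECs) rests on superstability, and superstability is usually obtained from categoricity. This paper is about how little of the class one has to see in order to obtain it.

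Fix an AEC $\K$ and a cardinal $\lambda \ge \LS (\K)$. By a \emph{universal chain} we mean an increasing continuous sequence $\seq{M_j : j \le \delta}$ in $\K_\lambda$, with $\delta < \lambda^+$ limit, in which each $M_{j+1}$ is universal over $M_j$. For $M \lea N$ in $\K_\lambda$, a Galois type $p$ over $N$ \emph{splits} over $M$ if $f (p \rest N_1) \neq p \rest N_2$ for some $N_1, N_2$ between $M$ and $N$ and some $f : N_1 \cong_M N_2$. The class is \emph{$\lambda$-superstable} if $\K_\lambda$ is nonempty and has amalgamation, joint embedding and no maximal models, $\K$ is stable in $\lambda$, and splitting has \emph{local character}: for every universal chain, every $p \in \gS (M_\delta)$ does not split over some $M_j$. Two routes from categoricity to superstability are known (see \cite[3.5]{mvy}):

\begin{enumerate}
\item \cite[2.2.1]{shvi}, \cite{bgvv} If $\K$ has amalgamation and no maximal models and is categorical above $\lambda$, then it is $\lambda$-superstable. The proof uses Ehrenfeucht-Mostowski models, so it needs arbitrarily large models.
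\item \cite[12.1]{stab} If stability is assumed, tameness can take the place of the large models.
\end{enumerate}

Neither applies in the setting of \cite{sh576}, where Shelah asks for a classification theory that uses no form of compactness, and studies classes categorical in $\lambda$ and $\lambda^+$ that may have no models beyond $\lambda^{++}$. There he builds independence from the minimal types. Whether \emph{all} types have local character in that setting has remained open, even for stable classes. For instance, Mazari-Armida, Vasey and Yang \cite{mvy} have to assume one of its consequences, \emph{continuity of splitting}: for every universal chain and nonalgebraic $p \in \gS (M_\delta)$, if no $p \rest M_j$ with $j < \delta$ splits over $M_0$, then neither does $p$. The following consequence of our main theorem settles the problem for stable classes.

\begin{cor}\label{intro-cor}
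Assume that $\K$ is categorical in $\lambda$ and $\lambda^+$, has amalgamation in $\lambda$, and is stable in $\lambda$. The following are equivalent:
\begin{enumerate}
\item\label{c1} $\K$ has a model of cardinality $\lambda^{++}$.
\item\label{c2} $\K$ is $\lambda$-superstable.
\item\label{c3} Splitting is continuous in $\lambda$.
\end{enumerate}
\end{cor}

The proof appears below, after some comments.

First remark: the new implication is from (\ref{c1}) to (\ref{c2}). It uses no tameness, no cardinal arithmetic, and no bound on the number of models in $\lambda^{++}$. Theorems about categoricity in a high cardinal, such as those of \cite{spectrum, openai}, do not apply, since the hypotheses mention no cardinal above $\lambda^{++}$. As an application, we remove the continuity hypothesis from two theorems of \cite{mvy} (Corollaries \ref{transfer-cor} and \ref{arith-cor}).

Second remark: the same question arises for good frames \cite[II.2.1]{book}. A good $\lambda$-frame has local character only for its basic types. It was known to yield superstability when all nonalgebraic types are basic (the frame is \emph{type-full}), and Shelah showed how to make a \emph{weakly successful} frame type-full \cite[III.9.6]{book}. Not every good frame is weakly successful \cite{bv-hs}. We show that every good $\lambda$-frame yields $\lambda$-superstability (Corollary \ref{frame-cor}).

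Third remark: categoricity in $\lambda^+$ cannot be omitted. Theorem \ref{example} gives a class with arbitrarily large models that is categorical and stable in $\lambda$ and has uniqueness of limit models over any base, but is not $\lambda$-superstable. This contrasts with the tame case \cite{gv, bm}. It also refutes the part of a conjecture of Boney and VanDieren \cite[1.1]{bvd} which says that limit models become isomorphic exactly at the local character cardinal of splitting.

Fourth remark: the method comes from Vasey's proof that $\lambda$-forking has the uniqueness property \cite{uq}. He enlarges the set of counterexamples to a set of ``bad'' types that survives extensions and limits, shows that each bad type branches, and obtains a tree with too many types for stability. Limit stages are handled by local character, which is exactly what we lack. Moreover, local character can fail through a discontinuity at $M_\delta$ that no $M_j$ sees, and then there is no evident tree of types to build. We therefore run his argument with different nodes. A node is a tower of models built from types that are already known to be continuous, and the type being counted is that of an arbitrary tuple over the base of the tower. Towers have limits, so the tree can be built. The outcome is that after extending the tower, the type of the tuple over any later base is determined, and in particular does not split. The conjugation property used in \cite{uq} enters at a second point, in the proof of Lemma \ref{categ-dense}.

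This leads to a statement in which categoricity plays no part. Roughly, a \emph{continuous type} is an invariant way of extending a type that commutes with unions of chains (Definition \ref{cont-def}). Continuous types are \emph{dense at $\delta$} if, for every universal chain of length $\delta$, every proper extension of $M_\delta$ has a new element whose type comes from a continuous type over some $M_j$ (Definition \ref{dense-def}).

\textbf{Theorem \ref{main-thm}.}
Assume that $\K$ is stable in $\lambda$ and $\K_\lambda$ has amalgamation, joint embedding and no maximal models. If continuous types are dense at $\delta$, then for every universal chain $\seq{M_j : j \le \delta}$, every type of a finite tuple over $M_\delta$ does not split over some $M_j$.

\begin{proof}[Proof of Corollary \ref{intro-cor}]
Since $\K$ is categorical in $\lambda$ and has a model in $\lambda^+$, $\K_\lambda$ has joint embedding and no maximal models. Assume (\ref{c1}). By Lemma \ref{categ-dense}, continuous types are dense at every limit $\delta < \lambda^+$, so Theorem \ref{main-thm} gives (\ref{c2}).

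Assume (\ref{c2}), and let $p \in \gS (M_\delta)$ be as in the definition of continuity. Pick $j$ such that $p$ does not split over $M_j$, and an embedding $f : M_\delta \to M_{j+1}$ over $M_j$. Then $f (p) = p \rest f[M_\delta]$, and this type does not split over $M_0$. Since $f$ fixes $M_0$, neither does $p$. This proves (\ref{c3}).

Finally, by \cite[3.6]{mvy}, amalgamation, no maximal models, stability and continuity of splitting in $\lambda$ together yield a model of cardinality $\lambda^{++}$. So (\ref{c3}) implies (\ref{c1}).
\end{proof}

Several other ingredients are borrowed. Towers were introduced in \cite{shvi} and developed in \cite{van06}. The proof of Lemma \ref{universal-lem} follows Shelah's constructions of universal extensions \cite[II.1.14, II.4]{book}. Settled tuples (Definition \ref{system-def}) are a weak relative of his uniqueness triples \cite[II.5]{book}. Minimal and inevitable types, and the first three steps of Lemma \ref{categ-dense}, are from \cite{sh576}; we include proofs because they are short under our hypotheses.

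Two limitations should be stated. Stability in $\lambda$ is a hypothesis of Corollary \ref{intro-cor}, and we can weaken it only under the cardinal arithmetic of Corollary \ref{arith-cor}. Also, we obtain local character only along universal chains, so we do not know whether every good frame extends to a type-full good frame.

\section{The main theorem}

We use the basic theory of AECs as presented in \cite{baldwin}. \emph{Until Section \ref{example-sec}, we assume that $\lambda \ge \LS (\K)$, that $\K_\lambda$ is nonempty and has amalgamation, joint embedding and no maximal models, and that $\K$ is stable in $\lambda$.} There is then a model $\sea \in \K_{\lambda^+}$ which is universal and homogeneous for models of size $\lambda$. Unless we say otherwise, a \emph{model} is a $\K$-substructure of $\sea$ of size $\lambda$, and an \emph{embedding} is a $\K$-embedding. Every embedding of a model into $\sea$ extends to an automorphism of $\sea$.

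\begin{fact}\label{basic-fact} \
\begin{enumerate}
\item \cite[II.1.16]{book} Every model has a universal extension. In particular there are at most $\lambda$ types of finite tuples over a model.
\item\label{baf} If $\seq{M_j : j \le \delta}$ and $\seq{M_j' : j \le \delta}$ are universal chains, there is $h : M_\delta \cong M_\delta'$ such that for each $j < \delta$, $h[M_j] \lea M_k'$ for some $k < \delta$.
\end{enumerate}
\end{fact}

Part (\ref{baf}) is what the usual back and forth between limit models of the same length produces \cite[1.3.6]{shvi}: each step extends a partial isomorphism by moving one or two places up each chain.

We will use the tree argument twice, so we first isolate what it needs.

\begin{defin}\label{system-def}
A \emph{system} is a partial order $P$ together with a model $M_t$, the \emph{base} of $t$, for each $t \in P$, such that:
\begin{enumerate}
\item If $t \le u$, then $M_t \lea M_u$.
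\item\label{sys-union} Every increasing sequence in $P$ of limit length less than $\lambda^+$ has an upper bound whose base is the union of the bases.
\item\label{sys-ext} If $t \in P$ and $h : M_t \to M^\ast$ is an embedding into a model, there are $u \ge t$ and an isomorphism $M_u \cong M^\ast$ extending $h$.
\end{enumerate}
A finite tuple $\ba$ from $\sea$ is \emph{settled at $t$} if $f (\gtp (\ba / M_u)) = \gtp (\ba / M_v)$ for all $u, v \ge t$ and all $f : M_u \cong_{M_t} M_v$.
\end{defin}

A tuple settled at $t$ is settled at every $u \ge t$.

\begin{lem}\label{tree-lem}
Let $P$ be a system, $t \in P$, and let $A$ be a subset of $\sea$ of size at most $\lambda$. There is $u \ge t$ at which every finite tuple from $A$ is settled.
\end{lem}
\begin{proof}
We can treat the tuples one after the other, using (\ref{sys-union}) at limits, so it suffices to handle a single tuple $\ba$. Call a member of $P$ \emph{bad} if $\ba$ is not settled at it or at anything above it. Everything above a bad member is bad. Suppose that $t$ is bad, and fix a universal chain $\seq{M^i : i \le \lambda}$ with $M^0 = M_t$. For $\eta \in {}^{\le \lambda} 2$ we choose $t_\eta \ge t$ and $h_\eta : M_{t_\eta} \cong M^{\ell (\eta)}$ such that, writing $q_\eta := h_\eta (\gtp (\ba / M_{t_\eta}))$:
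\begin{enumerate}
\item If $\nu$ is an initial segment of $\eta$, then $t_\nu \le t_\eta$ and $h_\nu \subseteq h_\eta$.
\item $q_{\eta \smallfrown 0} \neq q_{\eta \smallfrown 1}$ whenever $\ell (\eta) < \lambda$.
\end{enumerate}

\underline{This is enough}: The types $q_\eta$ increase along branches. Distinct branches therefore give distinct types over $M^\lambda$, and there are $2^\lambda$ branches. This contradicts Fact \ref{basic-fact}.

\underline{This is possible}: Start with $t$ and the identity. At limits, use (\ref{sys-union}) and take the union of the isomorphisms. Suppose $t_\eta$ is given, with $\ell (\eta) = i < \lambda$. As it is bad, there are $u, v \ge t_\eta$ and $f : M_u \cong M_v$ fixing $M_{t_\eta}$ with $f (\gtp (\ba / M_u)) \neq \gtp (\ba / M_v)$. By universality, extend $h_\eta$ to $e : M_v \to M^{i+1}$. Apply (\ref{sys-ext}) to $u$ and $e f$ to get $t_{\eta \smallfrown 0}, h_{\eta \smallfrown 0}$, and to $v$ and $e$ to get $t_{\eta \smallfrown 1}, h_{\eta \smallfrown 1}$. The two resulting types differ over $e[M_v]$.
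\end{proof}

Next we describe the types from which towers are built.

\begin{defin}\label{cont-def}
A \emph{continuous type} over a model $D$ is a function $\pi$ assigning to each model $N$ with $D \lea N$ a type $\pi (N) \in \gS (N)$, such that:
\begin{enumerate}
\item\label{ct-inv} If $f : N \to N'$ is an embedding over $D$, then $f (\pi (N)) = \pi (N') \rest f[N]$.
\item\label{ct-cont} If the model $N$ is the union of an increasing chain $\seq{N_k : k < \gamma}$ of extensions of $D$, $q \in \gS (N)$, and $q \rest N_k = \pi (N_k)$ for all $k$, then $q = \pi (N)$.
\end{enumerate}
\end{defin}

\begin{remark}\label{cont-rmk}
The type of an element of $D$ gives a trivial example. By restriction, a continuous type over $D$ is also one over any extension of $D$. An embedding $g$ defined on $D$ carries $\pi$ to a continuous type $g \pi$ over $g[D]$: extend $g$ to an automorphism, and note that by (\ref{ct-inv}) the choice does not matter. If $N$ is universal over $D$, then (\ref{ct-inv}) shows that $\pi (N)$ determines $\pi$. So there are at most $\lambda$ continuous types over $D$.
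\end{remark}

\begin{defin}\label{dense-def}
Let $\delta < \lambda^+$ be limit. Continuous types are \emph{dense at $\delta$} if for every universal chain $\seq{M_j : j \le \delta}$ and every model $N$ properly extending $M_\delta$, there are $c \in |N| \setminus |M_\delta|$, $j < \delta$, and a continuous type $\pi$ over $M_j$ with $\gtp (c / M_\delta) = \pi (M_\delta)$.
\end{defin}

\begin{defin}
A \emph{tower} of height $\alpha$, where $1 \le \alpha < \lambda^+$, consists of an increasing (not necessarily continuous) sequence of models $\seq{N_i : i \le \alpha}$ and, for each $i < \alpha$, an element $b_i \in |N_{i+1}|$ and a continuous type $\pi_i$ over a submodel of $N_i$, such that $\gtp (b_i / N_i) = \pi_i (N_i)$. Its \emph{base} is $N_0$ and its \emph{top} is $N_\alpha$.

For towers $t$ and $t'$, we write $t \le t'$ if $\alpha \le \alpha'$, $N_i \lea N_i'$ for $i \le \alpha$, and $(b_i, \pi_i) = (b_i', \pi_i')$ for $i < \alpha$.
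\end{defin}

An increasing sequence of fewer than $\lambda^+$ towers $t_k$, of heights $\alpha_k$, has a \emph{union}. Its height is $\sup_k \alpha_k$ and its $i$th model is $\bigcup_k N^k_{\min (i, \alpha_k)}$. This is a tower by Definition \ref{cont-def}(\ref{ct-cont}). Its base is the union of the bases and its top is the union of the tops.

\begin{lem}\label{tower-system}
The towers of a fixed height $\alpha$ form a system.
\end{lem}
\begin{proof}
Only Definition \ref{system-def}(\ref{sys-ext}) remains to be checked. Let a tower and $h : N_0 \to M^\ast$ be given. We build increasing models $N_i^\ast$ and increasing embeddings $g_i : N_i \to N_i^\ast$ for $i \le \alpha$, starting with $N_0^\ast := M^\ast$ and $g_0 := h$.

Given $g_i$, let $c$ realize $(g_i \pi_i)(N_i^\ast)$. Then $c$ realizes $g_i (\gtp (b_i / N_i))$, so $g_i$ extends to an embedding $g_{i+1}$ of $N_{i+1}$ that sends $b_i$ to $c$. At a limit $i$, let $g_i$ be any embedding of $N_i$ extending the earlier ones. In both cases, take as the next model one containing the earlier ones and the range of the new embedding.

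Extend $g_\alpha$ to an automorphism $g$ of $\sea$. The models $g^{-1}[N_i^\ast]$, with the same $b_i$ and $\pi_i$, form a tower above the given one, and $g$ maps its base onto $M^\ast$.
\end{proof}

When we say that a tuple is settled at a tower, we refer to the system of towers of that height.

\begin{lem}\label{settled-split}
Let $t \le t'$ be towers with bases $M$ and $M'$. If $\ba$ is settled at $t$, then $\gtp (\ba / M')$ does not split over $M$.
\end{lem}
\begin{proof}
Let $M \lea M'' \lea M'$. Cut $t'$ down to the height of $t$ and replace its base by $M''$. The result is a tower above $t$. Thus any two models between $M$ and $M'$ are bases of towers above $t$ of the same height, and Definition \ref{system-def} says that they cannot witness splitting.
\end{proof}

We now build a chain of towers in which every tuple is eventually settled and every continuous type is eventually used.

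\begin{lem}\label{array-lem}
Let $\delta < \lambda^+$ be limit and let $t_0$ be a tower. There is an increasing sequence of towers $\seq{t_j : j \le \delta}$, with unions at limits, whose heights $\alpha_j$, bases $M_j$ and tops $U_j$ satisfy:
\begin{enumerate}
\item\label{arr-univ} $\seq{M_j : j \le \delta}$ and $\seq{U_j : j \le \delta}$ are universal chains.
\item\label{arr-full} For $j < \delta$, each continuous type over $U_j$ is $\pi_i$ for $\lambda$-many $i \in [\alpha_j, \alpha_{j+1})$.
\item\label{arr-split} For every finite tuple $\ba$ from $U_\delta$, there is $j < \delta$ such that $\gtp (\ba / M_\delta)$ does not split over $M_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We pass from $t_j$ to $t_{j+1}$ in four moves. First add $\lambda$ new levels on top, so as to satisfy (\ref{arr-full}); this is possible by Remark \ref{cont-rmk}. Next, use Lemmas \ref{tree-lem} and \ref{tower-system} to settle all finite tuples from $U_j$. Then use Definition \ref{system-def}(\ref{sys-ext}) to make the base universal over $M_j$. Last, enlarge the top so that it is universal over $U_j$.

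A finite tuple from $U_\delta$ lies in some $U_j$ and so is settled at $t_{j+1}$. By Lemma \ref{settled-split}, its type over $M_\delta$ does not split over $M_{j+1}$.
\end{proof}

It remains to see that $U_\delta$ realizes every type over $M_\delta$. This is the only use of density.

\begin{lem}\label{universal-lem}
In Lemma \ref{array-lem}, if continuous types are dense at $\delta$, then $U_\delta$ is universal over $M_\delta$.
\end{lem}
\begin{proof}
Write $N_i, b_i, \pi_i$ for the components of $t_\delta$. Then $N_0 = M_\delta$ and $U_j \lea N_{\alpha_j}$, so $U_\delta = \bigcup_{i < \alpha_\delta} N_i$. Let $R$ be a model extending $M_\delta$. We build increasing embeddings $f_i : N_i \to \sea$ for $i < \alpha_\delta$, with $f_0$ the identity, and increasing models $R_j$ for $j < \delta$.

When $f_{\alpha_j}$ has been defined, let $R_j$ be a model containing its range, $R$, and the earlier $R_k$. Using Lemma \ref{array-lem}(\ref{arr-full}), choose $c_i \in |R_j|$ for $i \in [\alpha_j, \alpha_{j+1})$ so that every pair consisting of a continuous type over $U_j$ and an element of $R_j$ is of the form $(\pi_i, c_i)$. For $i$ in this interval, if
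\[
\gtp (c_i / f_i[N_i]) = f_i (\gtp (b_i / N_i)), \tag{$\ast$}
\]
choose $f_{i+1}$ so that $f_{i+1}(b_i) = c_i$. At all other stages, extend the earlier embeddings arbitrarily.

Let $f := \bigcup_i f_i$ and $R_\delta := \bigcup_j R_j$. Then $f[U_\delta] \lea R_\delta$, and we claim that they are equal. If not, apply density to the universal chain $\seq{f[U_j] : j \le \delta}$. We get $c \in |R_\delta| \setminus f[U_\delta]$, $j < \delta$, and a continuous type $\pi$ over $U_j$ such that $\gtp (c / f[U_\delta]) = f (\pi (U_\delta))$. Increasing $j$, we may assume that $c \in |R_j|$. Take $i \in [\alpha_j, \alpha_{j+1})$ with $(\pi_i, c_i) = (\pi, c)$. Restricting to $f[N_i]$ shows that $(\ast)$ holds. Hence $c = f (b_i) \in f[U_\delta]$, a contradiction.

Therefore $f^{-1}$ embeds $R$ into $U_\delta$ over $M_\delta$.
\end{proof}

\begin{thm}[Transfer of local character]\label{main-thm}
Assume that $\K$ is stable in $\lambda$ and $\K_\lambda$ has amalgamation, joint embedding and no maximal models. Let $\delta < \lambda^+$ be limit and assume that continuous types are dense at $\delta$. If $\seq{M_j' : j \le \delta}$ is a universal chain and $p$ is the type of a finite tuple over $M_\delta'$, then $p$ does not split over $M_k'$ for some $k < \delta$.
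\end{thm}
\begin{proof}
Apply Lemma \ref{array-lem} to any tower, and take $h : M_\delta \cong M_\delta'$ as in Fact \ref{basic-fact}(\ref{baf}). By Lemma \ref{universal-lem}, $h^{-1}(p)$ is realized in $U_\delta$, so it does not split over some $M_j$. Then $p$ does not split over $h[M_j]$, and hence not over any $M_k'$ containing $h[M_j]$.
\end{proof}

\subsection{Good frames are superstable}

We recall the part of the definition of a good $\lambda$-frame on $\K_\lambda$ \cite[II.2.1]{book} that we need. The class $\K_\lambda$ is nonempty and has amalgamation, joint embedding and no maximal models. Certain nonalgebraic types are called basic, and there is a nonforking relation on them which is invariant and monotone and satisfies:
\begin{itemize}
\item Density: every proper extension of $M$ realizes a basic type over $M$.
\item Existence and uniqueness: a basic type over $M$ has exactly one nonforking extension to each extension of $M$.
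\item Local character: a basic type over the union of an increasing continuous chain does not fork over some member of the chain.
\item Continuity: a type over such a union is basic and does not fork over the first member, provided this is true of its restriction to each member.
\end{itemize}
The existence of a good $\lambda$-frame implies stability in $\lambda$ \cite[II.4.2]{book}.

As in \cite{uq}, a type \emph{does not $\lambda$-fork} over $M$ if it does not split over some $M_0$ over which $M$ is universal, and a \emph{limit model} is the last member of a universal chain.

\begin{cor}\label{frame-cor}
If there is a good $\lambda$-frame on $\K_\lambda$, then $\K$ is $\lambda$-superstable. Moreover, if $M \lea N$ are limit models, every $p \in \gS (M)$ has a unique extension in $\gS (N)$ that does not $\lambda$-fork over $M$. When $p$ is basic, this is its nonforking extension in the sense of the frame.
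\end{cor}
\begin{proof}
For a basic type over $D$, let $\pi (N)$ be its nonforking extension to $N$. Clause (\ref{ct-inv}) of Definition \ref{cont-def} follows from invariance, monotonicity and uniqueness. Clause (\ref{ct-cont}) follows from continuity, after inserting unions at the limit stages of the chain. Density and local character of the frame now say that continuous types are dense at every limit $\delta < \lambda^+$. By Theorem \ref{main-thm}, $\K$ is $\lambda$-superstable.

In a $\lambda$-superstable class, $\lambda$-nonforking extensions over limit models exist and are unique \cite{uq}. Suppose that $p$ is basic, and let $\seq{M_j : j \le \delta}$ be a universal chain ending in $M$. Then $p = \pi (M)$, where $\pi$ comes from a basic type over some $M_j$. The extension of $p$ given by the frame is $\pi (N)$, which does not split over $M_j$ by Definition \ref{cont-def}(\ref{ct-inv}).
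\end{proof}

\subsection{Categoricity in two successive cardinals}

A nonalgebraic $p \in \gS (M)$ is \emph{minimal} if it has exactly one nonalgebraic extension to each model extending $M$. These extensions are again minimal. They form a continuous type over $M$, because a type over the union of a chain is nonalgebraic once its restrictions to the members are. A nonalgebraic $p \in \gS (M)$ is \emph{inevitable} if it is realized in every proper extension of $M$.

\begin{lem}\label{categ-dense}
If $\K$ is categorical in $\lambda$ and $\lambda^+$ and has a model of cardinality $\lambda^{++}$, then continuous types are dense at every limit $\delta < \lambda^+$.
\end{lem}
\begin{proof}
Every member of $\K_{\lambda^+}$ is isomorphic to $\sea$, and $\sea$ has a proper extension $\sea' \in \K_{\lambda^+}$.

\underline{Step 1}: Every nonalgebraic type over a model has a nonalgebraic extension to some strictly larger model.

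Otherwise, by categoricity in $\lambda$, there is a counterexample over every model. Closing off in $\omega$ steps, find $N' \lea \sea'$ of size $\lambda$, not contained in $\sea$, such that $N := N' \cap \sea$ is a model. Let $a \in |\sea|$ realize a counterexample over $N$. Then $a \notin |N|$, so $a \notin |N'|$. The type of $a$ over $N'$, computed in $\sea'$, is thus a nonalgebraic extension of the counterexample, which is absurd.

\underline{Step 2}: There is a minimal type.

Let $M$ be a model and $a \in |\sea| \setminus |M|$. By Step 1 and homogeneity, every model not containing $a$ has a proper extension not containing $a$. Iterating $\lambda^+$ times, we get a $\K$-substructure of $\sea$ of size $\lambda^+$ that contains $M$ but not $a$. It is isomorphic to $\sea$, so every model extending $M$ embeds into it over $M$. This has two consequences. First, $\gtp (a / M)$ has a nonalgebraic extension to every model extending $M$. Second, the models not containing $a$, ordered by $\lea$ and each serving as its own base, form a system.

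By Lemma \ref{tree-lem}, we may assume that $a$ is settled at $M$ in this system. Let $q_1, q_2 \in \gS (N)$ be nonalgebraic extensions of $\gtp (a / M)$. For $\ell = 1, 2$, pick an automorphism $g_\ell$ over $M$ that sends a realization of $q_\ell$ to $a$. Then $a \notin g_\ell[N]$, so $g_2 g_1^{-1}$ maps $\gtp (a / g_1[N]) = g_1 (q_1)$ to $\gtp (a / g_2[N]) = g_2 (q_2)$. Hence $q_1 = q_2$, and $\gtp (a / M)$ is minimal.

\underline{Step 3}: Over every model there is a type that is both minimal and inevitable.

By categoricity in $\lambda$, it is enough to find one such type. Suppose there is none, and let $r \in \gS (N_0)$ be minimal. Build a strictly increasing continuous chain $\seq{N_i : i < \lambda^+}$ such that $N_{i+1}$ omits the nonalgebraic extension of $r$ to $N_i$. A realization of $r$ in $N_{i+1} \setminus N_i$ would realize this extension, so the union of the chain omits $r$. But the union is isomorphic to $\sea$, so it realizes every type over $N_0$.

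\underline{Step 4}: Continuous types are dense at $\delta$.

Apply Lemma \ref{array-lem} to a tower of height $1$ in which $\pi_0$ comes from a minimal type. Then $b_0 \in |U_\delta| \setminus |M_\delta|$. Let $p \in \gS (M_\delta)$ be minimal and inevitable. It is realized in $U_\delta$, so by Lemma \ref{array-lem}(\ref{arr-split}) it does not split over some $M_j$.

Take an embedding $f : M_\delta \to M_{j+1}$ over $M_j$. By nonsplitting, $p \rest f[M_\delta] = f (p)$. This restriction is conjugate to $p$, so it is minimal. Hence $p \rest M_{j+1}$ is minimal, and $p = \pi (M_\delta)$ for a continuous type $\pi$ over $M_{j+1}$. Since $p$ is inevitable, Definition \ref{dense-def} holds for the chain $\seq{M_j : j \le \delta}$. By Fact \ref{basic-fact}(\ref{baf}), it holds for every universal chain of length $\delta$.
\end{proof}

This completes the proof of Corollary \ref{intro-cor}. We record its effect on two theorems of \cite{mvy}, to which we refer for the definition of weak amalgamation. That property holds, for example, in all classes with intersections.

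\begin{cor}\label{transfer-cor}
Let $\K$ be a $\lambda$-tame AEC with weak amalgamation which has amalgamation and stability in $\lambda$ and is categorical in $\lambda$ and $\lambda^+$. Either $\K$ has no model of cardinality $\lambda^{++}$, or it is categorical in every $\mu \ge \lambda$.
\end{cor}
\begin{proof}
By \cite[\S 3.2]{mvy}, these hypotheses together with continuity of splitting in $\lambda$ imply categoricity in every $\mu \ge \lambda$. Apply Corollary \ref{intro-cor}.
\end{proof}

In the next statement, amalgamation and stability are not assumed.

\begin{cor}\label{arith-cor}
Assume $\lambda^+ < 2^\lambda < 2^{\lambda^+}$. Let $\K$ be an AEC with $\LS (\K) \le \lambda$ which is categorical in $\lambda$ and $\lambda^+$ and has at most $\lambda^+$ types over its model of size $\lambda$. Then $\K$ has a model of cardinality $\lambda^{++}$ if and only if it is $\lambda$-superstable.
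\end{cor}
\begin{proof}
Categoricity in $\lambda$ and $\lambda^+$ and $2^\lambda < 2^{\lambda^+}$ give amalgamation in $\lambda$ \cite[I.3.8]{book}. By \cite[\S 4]{mvy}, the hypotheses together with a model of cardinality $\lambda^{++}$ give stability in $\lambda$. So either side of the equivalence puts us in the setup of Corollary \ref{intro-cor}.
\end{proof}

\subsection{Uniqueness of limit models is not enough}\label{example-sec}

The example below attaches to each new element a countable subset of the base model. This subset can be read off from the pair of models, but it leaves no trace on the isomorphism type of the larger one. The device for doing this is a variation on the example of Hart and Shelah \cite{hs}. Indexing by finite sets in order to reach larger cardinals is an idea of Shelah and Villaveces \cite{shvi-hs}.

\begin{thm}\label{example}
Let $\lambda = \chi^+$ satisfy $\lambda^{\aleph_0} = \lambda$ (for example, $\chi = 2^{\aleph_0}$). There is an AEC $\K$ with $\LS (\K) = \lambda$ and arbitrarily large models such that:
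\begin{enumerate}
\item $\K$ is categorical and stable in $\lambda$ and has amalgamation in $\lambda$.
\item Any two models in $\K_\lambda$ that are universal over $M \in \K_\lambda$ are isomorphic over $M$. In particular, this holds for limit models over $M$.
\item Local character of splitting fails for a universal chain of length $\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
We identify finite sets with their characteristic functions, with values in $\Z_2$. Let $S := [\chi]^{<\omega}$. In the group $\Z_2^S$, let $\one$ be the constant function $1$, and for $\zeta < \chi$ let $e_\zeta (s) = 1$ if and only if $\zeta \in s$. Let $J$ be the subgroup generated by the functions $\one + e_\zeta$. Each member of $J$ vanishes at all sufficiently large $s$, so $\one \notin J$.

\underline{Blocks}: Let $A$ be a set disjoint from $\lambda$ and let $\ell : A \times \lambda \to \Z_2$. The \emph{block} $G (A, \ell)$ consists of $A$ together with the following disjoint fibers, for $a \in A$, $\xi < \lambda$ and $s \in S$:
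\begin{itemize}
\item a copy $C_{a,s}$ of $[\lambda]^{<\omega}$;
\item a copy $C_{\xi,s}$ of $[A]^{<\omega}$;
\item a copy $W_{a,\xi}$ of the coset $\ell (a, \xi) \one + J$.
\end{itemize}
Its relations say that an element lies in a given fiber, that two elements of the same $C$-fiber differ exactly at a given $a$ or a given $\xi$, and that $u \in C_{a,s}$, $v \in C_{\xi,s}$, $g \in W_{a,\xi}$ satisfy $u (\xi) + v (a) = g (s)$. Here $a$ is an argument of the relation, while $\xi$ and $s$ index the relation symbols. For $A_0 \subseteq A$, the block $G (A_0, \ell)$ is a substructure of $G (A, \ell)$.

Given $k = \seq{k_{z,s} \in C_{z,s} : z \in A \cup \lambda, s \in S}$, define $\partial k (a, \xi) \in \Z_2^S$ by
\[
\partial k (a, \xi)(s) := k_{a,s}(\xi) + k_{\xi,s}(a).
\]
The isomorphisms $G (A, \ell) \cong_A G (A, \ell')$ are exactly the maps that add $k_{z,s}$ on $C_{z,s}$ and $\partial k (a, \xi)$ on $W_{a,\xi}$, where $k$ satisfies
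\[
\partial k (a, \xi) \in (\ell (a, \xi) + \ell' (a, \xi)) \one + J \quad \text{for all } a, \xi.
\]
Indeed, the relations of the second kind force a translation on each $C$-fiber, and the last relation then determines the map on the $W$-fibers. The same reasoning shows that an embedding of a block over a subset of $A$ acts on each fiber by a translation. We need four consequences.

\begin{enumerate}
\item[(a)] If $|A| = \lambda$, then $G (A, \ell) \cong_A G (A, 0)$.

Well-order $A \cup \lambda$ in type $\lambda$, and for each $z$ fix an injection $\iota_z$ of its predecessors into $\chi$. Whenever $\ell (a, \xi) = 1$, let $z$ be the later and $z'$ the earlier of $a, \xi$, and put $z'$ into $k_{z,s}$ for those $s$ that contain $\iota_z (z')$. Each $k_{z,s}$ is finite. We get $\partial k (a, \xi) = e_{\iota_z (z')} \in \one + J$ if $\ell (a, \xi) = 1$, and $\partial k (a, \xi) = 0$ otherwise.

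\item[(b)] Every isomorphism $G (A_0, \ell) \cong_{A_0} G (A_0, \ell_0)$ extends to $G (A, \ell) \cong_A G (A, \ell')$, where $\ell'$ is $\ell_0$ on $A_0 \times \lambda$ and $\ell$ elsewhere.

Extend $k$ by $k_{a,s} := \emptyset$ for $a \notin A_0$.

\item[(c)] If an isomorphism $G (A, \ell) \cong_A G (A, \ell')$ maps $G (A_0, \ell)$ onto $G (A_0, \ell')$ and $a \notin A_0$, then $\ell (a, \xi) = \ell' (a, \xi)$ for all but at most $\chi$ values of $\xi$.

Here $k_{\xi,s} \subseteq A_0$, so $\partial k (a, \xi) = 0$ unless $\xi \in \bigcup_s k_{a,s}$. Now use $\one \notin J$.

\item[(d)] Let $A_0 \subseteq A_1 \subseteq A$. A substructure of $G (A, \ell)$ that contains $G (A_0, \ell)$ and is isomorphic over $A_1$ to a block on $A_1$ is equal to $G (A_1, \ell)$.

By the description of embeddings, it contains all of $C_{a,s}$ and $W_{a,\xi}$ for $a \in A_1$, and it meets $C_{\xi,s}$ in a coset of $[A_1]^{<\omega}$. This coset contains $\emptyset$.
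\end{enumerate}

\underline{The class}: A \emph{standard model} consists of disjoint sets $A$ and $Y_n$ for $n < \omega$, each of size $\lambda$ and named by a predicate, and a block $G (A, \ell_y)$ for each $y \in Y := \bigcup_n Y_n$. Distinct blocks meet only in $A$, and $y$ is an extra argument of the relations of its block. Let $\K_\lambda$ consist of the copies of standard models. By (a), it is categorical.

A \emph{chart} of $N \in \K_\lambda$ is an isomorphism onto a standard model that is the identity on $A^N \cup Y^N$. A chart can be chosen independently at each $y$. For a substructure $M \in \K_\lambda$ of $N$, a chart of $N$ is \emph{adapted to $M$} if it carries $M$ onto the standard substructure determined by $A^M$ and $Y^M$, and for every $a \in A^N \setminus A^M$:
\begin{enumerate}
\item[(i)] $\ell_y (a, \cdot)$ is constant for each $y \in Y^M$;
\item[(ii)] the set $B (a / M)$ of those $y \in Y^M$ for which this constant is $1$ has at most one element in each $Y_n$.
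\end{enumerate}
Let $M \lea N$ mean that there is an adapted chart. By (c), $B (a / M)$ does not depend on the adapted chart. By (b), if $M \lea N$ then every chart of $M$ extends to an adapted chart of $N$.

Extending charts one after another shows that $\lea$ is transitive, and that $B (a / M)$ is unchanged when $N$ is replaced by a $\lea$-extension. So $B (a / M)$ depends only on $\gtp (a / M)$. In the same way, the union of an increasing continuous chain of length less than $\lambda^+$ is in $\K_\lambda$ and is a $\lea$-extension of each member.

For coherence, let $M_0 \subseteq M_1 \lea N$ and $M_0 \lea N$. Take a chart of $N$ adapted to $M_0$. By (d), at each $y \in Y^{M_0}$ it restricts to a chart of the block of $M_1$. Completing this by any chart of $M_1$ at the other $y$, we see that $M_0 \lea M_1$.

For smoothness, let $M$ be the union of an increasing continuous chain of models $M_i \lea N$. For $y \in Y^M$, choose $i (y)$ with $y \in |M_{i(y)}|$, and use at $y$ a chart of $N$ adapted to $M_{i(y)}$. Use any chart at the other $y$. By (d), at $y \in Y^M$ this chart is standard on each $M_j$ with $j \ge i (y)$, hence on $M$. Clause (i) is immediate. By (c), for $a \notin A^M$ and $j \ge i (y)$, the constant at $y$ is $1$ if and only if $y \in B (a / M_j)$. This gives (ii), so $M \lea N$.

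Thus $\K_\lambda$ satisfies the axioms of an AEC restricted to size $\lambda$, and it generates an AEC $\K$ with $\LS (\K) = \lambda$ and the same models of size $\lambda$ \cite[II.1.23]{book}. Taking all $\ell_y$ to be $0$ and $A$ large gives arbitrarily large models.

\underline{Extensions}: Fix $M \in \K_\lambda$ and a chart of $M$. By (a) and (b), each $N \in \K_\lambda$ extending $M$ has an adapted chart that extends the given one and has $\ell_y = 0$ for all $y \notin Y^M$. So $N$ is determined over $M$ by the following cardinals: the number of new elements in each $Y_n$, and, for each set $B$ as in (ii), the number of new $a \in A^N$ with $B (a / M) = B$.

There are $\lambda^{\aleph_0} = \lambda$ such sets $B$, so there is an extension $M^+ \in \K_\lambda$ in which all these cardinals are $\lambda$. In the charts just described, any $N$ can be identified with a standard substructure of $M^+$, and the chart of $M^+$ is adapted to it. Hence $M^+$ is universal over $M$, which gives amalgamation and stability in $\lambda$. A model universal over $M$ contains a copy of $M^+$ over $M$, so all of its cardinals are $\lambda$ and it is isomorphic to $M^+$ over $M$. This proves (1) and (2).

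\underline{Splitting}: Let $M_0 \in \K_\lambda$, $M_{n+1} := M_n^+$, and $M_\omega := \bigcup_n M_n$. Pick distinct $y_n, y_n' \in Y_n^{M_{n+1}} \setminus |M_n|$. Let $p \in \gS (M_\omega)$ be the type of a new element $a$ with $B (a / M_\omega) = \{y_n : n < \omega\}$. Take a chart of $M_\omega$ adapted to $M_n$ in which $\ell_{y_n} = \ell_{y_n'} = 0$. Exchanging $y_n$ and $y_n'$, together with their blocks, is an automorphism of $M_\omega$ over $M_n$. It moves $B (a / M_\omega)$, so it moves $p$. Therefore $p$ splits over every $M_n$.
\end{proof}

\end{document}
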